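\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Hn}{\mathbf{H}_n}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Prescribing sub-Laplacian eigenvalues on CR manifolds\\ with a fixed contact form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that on every closed strictly pseudo-convex CR manifold any finite part of the sub-Laplacian spectrum can be prescribed by deforming the integrable CR structure, the contact form being fixed. Hence Korevaar-type bounds necessarily depend on the CR structure, and the eigenvalue bounds of K\"ahler geometry have no CR counterpart. We also prove that the norm resolvent limits of these sub-Laplacians are exactly the conservative symmetric Markov generators with discrete spectrum.
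\end{abstract}

\section{Introduction and statements of the results}
Let $M$ be a closed connected manifold of dimension $2n+1\geqslant 3$, and let $\theta$ be a contact form on it. We call a complex structure $J$ on $H=\ker\theta$ {\em compatible} if $d\theta(\cdot,J\cdot)$ is a metric on $H$. The integrable compatible structures are the strictly pseudo-convex CR structures for which $\theta$ is a pseudo-Hermitian structure with positive Levi form. Let
$$
0=\lambda_1(\theta,J)<\lambda_2(\theta,J)\leqslant\lambda_3(\theta,J)\leqslant\ldots
$$
be the eigenvalues of the corresponding non-negative sub-Laplacian $\Delta_J$. Kokarev~\cite{Ko} proved the following CR version of Korevaar's theorem~\cite{Korv}:
\begin{equation}
\label{KE}
\lambda_k(\theta,J)\mathit{Vol}_\theta(M)^{1/(n+1)}\leqslant C_*\cdot k^{1/(n+1)},
\end{equation}
where $C_*$ does not depend on $\theta$, but is allowed to depend on the CR structure. For the standard CR sphere and $k=2$ the sharp constant is known~\cite{AE}. Hassannezhad and Kokarev~\cite{HK} asked how far $C_*$ can be freed from the geometry. They showed that it can be replaced by a dimensional constant if one adds a term involving an invariant of the CR structure, the conformal minimal volume. To our knowledge it has remained open whether any dependence on the CR structure is needed on a given manifold.

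In neighbouring geometries the answer to such questions is decided by integrability. For Riemannian metrics in dimension at least three, finitely many eigenvalues and the volume can be prescribed~\cite{CdV,CD,Loh}. On a closed symplectic manifold of dimension at least four, the first positive eigenvalue is unbounded over compatible almost complex structures, by Buhovsky's solution~\cite{Bu} of a conjecture of Polterovich. On the other hand, when the symplectic form is integral, it is bounded over the {\em integrable} ones~\cite{Pol}, and all eigenvalues are bounded in every K\"ahler class~\cite{BLY,Ko20,Yu}. One could therefore expect integrable CR structures with a fixed contact form to obey universal bounds too. Our first result says that they obey none.

\begin{theorem}
\label{t1}
Let $M$ be a closed strictly pseudo-convex CR manifold, and let $\theta$ be a pseudo-Hermitian structure on it with positive Levi form. Then for any finite sequence $0<\ell_2\leqslant\ell_3\leqslant\ldots\leqslant\ell_k$ there is an integrable CR structure $J$, compatible with the same form $\theta$, such that
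$$
\lambda_j(\theta,J)=\ell_j\qquad\text{for}\quad j=2,\ldots,k.
$$
\end{theorem}

Since $\theta$ is fixed, so are the volume form, the Reeb flow and the symplectic form on $H$. If $M$ is a hypersurface in a complex manifold, then $J$ is obtained by a $C^0$-small isotopy of $M$ which moves only a set of small volume; see Sect.~\ref{mt}. In particular, we have the following consequence.

\begin{corollary}
\label{c1}
On no closed strictly pseudo-convex CR manifold can the constant in~\eqref{KE} be chosen to depend on $M$ and $\theta$ only. Moreover, let $\theta$ be the standard contact form on the unit sphere $S^{2n+1}\subset\C^{n+1}$, and let $\varepsilon,\Lambda>0$. Then there is a diffeomorphism $F$ of the sphere onto the boundary of a smooth bounded strictly pseudo-convex domain in $\C^{n+1}$ such that
\begin{itemize}
\item[(i)] $\abs{F(x)-x}<\varepsilon$ everywhere, and $F(x)=x$ outside a set of volume less than $\varepsilon$;
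\item[(ii)] $F_*\theta$ is a pseudo-Hermitian structure on $F(S^{2n+1})$, and its eigenvalue $\lambda_2$ is greater than $\Lambda$.
\end{itemize}
\end{corollary}

By the inequality of~\cite{HK}, the conformal minimal volume of these hypersurfaces is unbounded as well. Note also that Theorem~\ref{t1} becomes false if $J$ is required to be Sasakian, that is, invariant under the Reeb flow. On the standard contact sphere, for example, such structures are lifts of K\"ahler structures, and the bound of~\cite{Pol} applies.

Our second result determines all limits of the operators $\Delta_J$. They act in one and the same space $L^2(M,\mu)$, where $\mu$ is the measure $\theta\wedge(d\theta)^n$. By a {\em Markov generator} we mean a non-negative self-adjoint operator $L$ in this space such that $L1=0$ and $e^{-tL}$ preserves positivity for all $t>0$.

\begin{theorem}
\label{t2}
Let $M$ and $\theta$ be as in Theorem~\ref{t1}, and let $L$ be a non-negative self-adjoint operator in $L^2(M,\mu)$. There are integrable CR structures $J_m$ compatible with $\theta$ such that
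$$
\norm{(1+\Delta_{J_m})^{-1}-(1+L)^{-1}}\to 0\qquad\text{as}\quad m\to+\infty
$$
if and only if $L$ is a Markov generator with compact resolvent.
\end{theorem}

Norm resolvent convergence implies the convergence of all eigenvalues and spectral projections. The theorem applies, for instance, to the Laplace--Beltrami operator of any Riemannian metric with volume measure $\mu$, and to its fractional powers of exponent less than one. By Moser's theorem~\cite{Mo}, the entire spectrum of any Riemannian metric on $M$ of volume $\mathit{Vol}_\theta(M)$ is therefore a limit of sub-Laplacian spectra. Both theorems also hold on every closed contact manifold $(M,\theta)$ if integrability is dropped. This gives, in particular, a contact version of Buhovsky's theorem.

The proofs rest on a computation on the Heisenberg group. We find compactly supported deformations of the model hypersurface, of amplitude $\alpha$, that multiply the effective Dirichlet energy by $1\pm\alpha^2+O(\alpha^3)$. The sign is that of the frequency of the deformation along the Reeb flow. The effect vanishes for Reeb-invariant deformations, which explains the contrast with K\"ahler geometry. By packing $M$ with small copies of these deformations, and repeating this on many scales, we multiply the energy density by any given positive function, while the measure stays fixed. Suitable functions then reproduce the Laplacian of any finite graph.

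Several tools are borrowed from elsewhere. Describing deformations of a hypersurface by a complex Hamiltonian is classical, see~\cite{Bl}. Packing with scaled inclusions, dual variational bounds, and small-amplitude expansions come from homogenisation theory~\cite{HS,Ta}; for the Heisenberg group see~\cite{DDMM}. The use of complete graphs and of a fixed point argument to prescribe eigenvalues is due to Colin de Verdi\`ere~\cite{CdV}. The Euclidean model for Theorem~\ref{t2} is the theorem of Camar-Eddine and Seppecher~\cite{CS} on the Mosco closure of the functionals $\int a\abs{\nabla u}^2$, and the thin conductors of Sect.~\ref{net} are in the spirit of their work. There the coefficient $a$ is free. Here there is no such coefficient, and the main point is to create it from integrable structures.

\section{Preliminaries}
\subsection{Compatible structures and hypersurfaces}
\label{basic}
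We refer to~\cite{DT,Ge} for CR and contact geometry. Let $T$ be the Reeb field of $\theta$. For a compatible $J$ we write $g_J=d\theta(\cdot,J\cdot)$. The symbol $\abs{\,\cdot\,}_J$ denotes the norm of a horizontal vector, and also the dual norm of the restriction of a covector to $H$.

Let $X$ be a complex manifold of complex dimension $n+1$. An embedding $F:M\to X$ {\em induces} $J$ if $dF\circ J=i\,dF$ on $H$. In this case $dF(H)$ is the complex tangent bundle of $F(M)$, and $J$ is integrable. In particular, $d\theta(\cdot,J\cdot)$ is symmetric and non-degenerate. Hence compatibility persists along continuous families of induced structures on $H$.

\begin{example*}[The Heisenberg group]
On $\Hn=\C^n\times\R$ put
$$
\theta_{\mathbf H}=dt+i\sum_j(z_jd\bar z_j-\bar z_jdz_j),\qquad Z_j=\partial_{z_j}+i\bar z_j\partial_t,\qquad w=t+i\abs{z}^2.
$$
The embedding $(z,w):\Hn\to\C^{n+1}$ induces the standard structure $I$, whose $(1,0)$-fields are the $Z_j$. We have $Z_jw=2i\bar z_j$ and $\bar Z_jw=0$. We use $g_I=\langle\cdot,\cdot\rangle$ to identify horizontal vectors and covectors, and denote the horizontal gradient by $\nabla$. For complex functions
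$$
\langle\nabla u,\nabla v\rangle=\frac12\sum_j\left(Z_ju\,\overline{Z_jv}+\bar Z_ju\,\overline{\bar Z_jv}\right).
$$
Put $D=-i\partial_t$ and $\Box=-\sum Z_j\bar Z_j$, and let $\Delta$ be the sub-Laplacian of $I$. These operators are symmetric, and the relation $[Z_j,\bar Z_k]=2\delta_{jk}D$ gives
\begin{equation}
\label{comm}
\Delta=\Box+nD,\qquad \Delta\bar Z_k=\bar Z_k(\Delta-2D).
\end{equation}
In particular, $D$, $\Box$ and $\Delta$ commute. The dilations $\delta_r(z,t)=(rz,r^2t)$ preserve $I$ and multiply $\theta_{\mathbf H}$ by $r^2$; we use the same notation for $(z,w)\mapsto(rz,r^2w)$ on $\C^{n+1}$. The linear symplectic group of $\C^n$ preserves $\theta_{\mathbf H}$, and $U(n)$ also preserves $I$.
\end{example*}

Moving a hypersurface changes its complex tangent distribution. We restore it by Gray's argument. Let $G_\alpha$, $0\leqslant\alpha\leqslant\alpha_0$, be a smooth family of embeddings of a domain in $\Hn$ into $\C^{n+1}$, equal to $G_0$ outside a compact set $K$. Suppose that $G_0$ induces a structure compatible with $\theta_{\mathbf H}$, and that the complex tangent distributions $H_\alpha$ of the $G_\alpha$ are contact and transverse to $\partial_t$. Write $H_\alpha=\ker\vartheta_\alpha$ with $\vartheta_\alpha(\partial_t)=1$, and define $Y_\alpha\in H_\alpha$ by
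$$
\imath_{Y_\alpha}d\vartheta_\alpha=-\partial_\alpha\vartheta_\alpha\quad\text{on }H_\alpha.
$$
The flow $\Gamma_\alpha$ of $Y_\alpha$ is supported in $K$ and takes $H_0$ to $H_\alpha$. Thus $G_\alpha\circ\Gamma_\alpha$ induces a structure compatible with $\theta_{\mathbf H}$. We call this {\em Gray's correction}. It involves no choices, so it respects $U(n)$-symmetry and depends smoothly on additional parameters.

\subsection{Carnot-Caratheodory distance}
Fix a compatible $J$. Let $d$ be its Carnot-Caratheodory distance and $B(x,r)$ the open balls, and put $Q=2n+2$. Let $W$ be the completion of $C^\infty(M)$ in the norm $(\int u^2+\abs{du}_J^2\,d\mu)^{1/2}$; it does not depend on $J$. We use the following standard facts.
\begin{itemize}
\item[(a)] $C^{-1}r^Q\leqslant\mu(B(x,r))\leqslant Cr^Q$ for $r\leqslant 1$, see~\cite{NSW}. Hence Vitali's covering theorem holds for closed balls~\cite[Ch.~1]{He}.
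\item[(b)] On every sufficiently small ball $B$ of radius $r$ we have the Poincar\'e inequality $\int_B\abs{u-u_B}^2\leqslant Cr^2\int_B\abs{du}_J^2$, where $u_B$ is the mean value~\cite{Je}. In particular, if $\abs{du}_J=0$ on a connected open set, then $u$ is constant there.
\item[(c)] A $d$-Lipschitz function $u$ belongs to $W$, and $\abs{du}_J$ is at most its Lipschitz constant~\cite{GN}.
\item[(d)] The embedding $W\subset L^2$ is compact. For a smooth $a>0$ the operator of the form $\int(u^2+a\abs{du}_J^2)\,d\mu$ is hypoelliptic~\cite{Ho}.
\end{itemize}

\subsection{Sub-Laplacians and resolvents}
A {\em form} is a lower semi-continuous quadratic functional $\mathcal E:L^2(M,\mu)\to[0,+\infty]$, not necessarily densely defined. Its resolvent is the self-adjoint operator $R$ given by
\begin{equation}
\label{var}
(Rf,f)=\max_u\left\{2(f,u)-\norm{u}^2-\mathcal E(u)\right\}.
\end{equation}
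The maximum is attained at $u=Rf$, and then $\norm{u}^2+\mathcal E(u)=(Rf,f)\leqslant\norm f^2$. Larger forms have smaller resolvents, and
\begin{equation}
\label{lip}
e^{-\eta}\mathcal E\leqslant\mathcal E'\leqslant e^\eta\mathcal E\quad\Longrightarrow\quad\norm{R-R'}\leqslant e^\eta-1.
\end{equation}
If a sequence of forms increases to $\mathcal E$, then their resolvents converge strongly to $R$, see~\cite{Si}.

For a smooth $a>0$ we denote by $R(a,J)$ the resolvent of the form $\int a\abs{du}_J^2d\mu$ with domain $W$. It is compact, and $R(1,J)=(1+\Delta_J)^{-1}$.

\begin{lemma}
\label{cpt}
Let $0\leqslant R_m\leqslant R_*$ and $0\leqslant R\leqslant R_*$, where $R_*$ is compact. If
$\limsup\abs{((R_m-R)f,f)}\leqslant\omega\norm f^2$ for a dense set of $f$, then $\limsup\norm{R_m-R}\leqslant\omega$.
\end{lemma}
\begin{proof}
The hypothesis extends to all $f$. Choose unit vectors $f_m$ with $\abs{((R_m-R)f_m,f_m)}=\norm{R_m-R}$. Pass to a subsequence that realises the upper limit and along which $f_m$ converges weakly to some $f$. Then $(R_*(f_m-f),f_m-f)\to0$. By the Cauchy--Schwarz inequality, $(R_mf_m,f_m)-(R_mf,f)\to0$, and similarly for $R$. The claim follows, since $\norm f\leqslant1$.
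\end{proof}

\section{General statement}
\label{mt}
We treat two situations simultaneously. Let $O\subset M$ be open and $\varepsilon>0$.

In the {\em abstract situation} $J_0$ is any compatible structure. The class $\mathcal J(O,\varepsilon)$ consists of the compatible structures equal to $J_0$ outside a compact subset of $O$.

In the {\em embedded situation} $J_0$ is a compatible structure induced by an embedding $F_0:M\to X$, and we fix a Riemannian distance on $X$. The class $\mathcal J(O,\varepsilon)$ consists of the compatible structures induced by embeddings $F$ with the following properties: $F=F_0$ outside a compact subset of $O$; the uniform distance between $F$ and $F_0$ is less than $\varepsilon$; and $F$ is isotopic to $F_0$ through embeddings that induce compatible structures.

In both cases $\mathcal J_\varepsilon$ denotes the union of the classes $\mathcal J(O,\varepsilon)$ over all $O$ with $\mu(O)<\varepsilon$.

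\begin{MT}
Let $(M,\theta)$ be a closed connected contact manifold of dimension at least three, and let $\varepsilon>0$. In either situation the following holds.
\begin{itemize}
\item[(i)] For any $0<\ell_2\leqslant\ldots\leqslant\ell_k$ and $\Lambda>0$ there is $J\in\mathcal J_\varepsilon$ such that $\lambda_j(\theta,J)=\ell_j$ for $2\leqslant j\leqslant k$, and $\lambda_{k+1}(\theta,J)>\Lambda$.
\item[(ii)] For any Markov generator $L$ with compact resolvent there is $J\in\mathcal J_\varepsilon$ such that $\norm{(1+\Delta_J)^{-1}-(1+L)^{-1}}<\varepsilon$.
\end{itemize}
\end{MT}

Let us deduce the results of the introduction. In dimension three every compatible structure is integrable, and we use the abstract situation. By a theorem of Ohsawa~\cite{Oh}, every closed strictly pseudo-convex CR manifold of dimension at least five is a hypersurface in a complex manifold, and we use the embedded situation. This gives Theorem~\ref{t1} and the ``if'' part of Theorem~\ref{t2}. For the converse, each $\Delta_J$ is a Markov generator with compact resolvent, and norm resolvent convergence implies $e^{-t\Delta_{J_m}}\to e^{-tL}$; so these properties pass to the limit. The first claim of Corollary~\ref{c1} follows from Theorem~\ref{t1}, and the second is the embedded situation with $X=\C^{n+1}$.

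\section{The proof}
\subsection{Prerequisites~I: a deformation of the Heisenberg group}
In this subsection $\mu$ is the measure of $\theta_{\mathbf H}$, and $B$ is the open Carnot-Caratheodory unit ball centred at the origin of $\Hn$. The letter $\xi$ denotes a real left-invariant horizontal vector field. Such a field is divergence-free, and is the gradient of a real linear function of $z$.

Let $\varphi$ be a compactly supported smooth complex function. For small $\alpha$, Gray's correction applies to the family
\begin{equation}
\label{model}
G_\alpha=(z,w+\alpha\varphi).
\end{equation}
We denote the resulting compatible structure by $I[\varphi,\alpha]$.

\begin{prop}
\label{cell}
There are constants $\beta_0,C_1>0$, a compact set $K\subset B$, and functions $\varphi_\pm$ supported in $K$, all depending on $n$ only, with the following property. For $\abs\beta\leqslant\beta_0$ put $I^\beta=I[\varphi_\pm,\abs\beta^{1/2}]$, where $\pm$ is the sign of $\beta$. Then for every $\xi$ there are a smooth function $v$ and a smooth divergence-free horizontal field $\sigma$, both supported in $K$, such that $\abs v+\abs{\nabla v}+\abs\sigma\leqslant C_1\abs\xi$ and
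\begin{align}
\int_B\abs{\xi+dv}^2_{I^\beta}\,d\mu&\leqslant(1+C_1\abs\beta^{3/2})\,e^{\beta}\abs\xi^2\mu(B),\label{up}\\
\int_B\abs{\xi+\sigma}^2_{I^\beta}\,d\mu&\leqslant(1+C_1\abs\beta^{3/2})\,e^{-\beta}\abs\xi^2\mu(B).\label{low}
\end{align}
Here $\xi$ is viewed, via $g_I$, as a covector in~\eqref{up}, and as a vector in~\eqref{low}.
\end{prop}

\begin{proof}
We take $\varphi=(\Delta-2D)\psi$, where $\psi$ is a $U(n)$-invariant compactly supported smooth complex function to be chosen. Put $I_\alpha=I[\varphi,\alpha]$.

\smallskip\noindent
{\em Step 1: the first variation.} The corrected embedding is $(z+\alpha\zeta,w+\alpha\dot w)+O(\alpha^2)$, where $\zeta_k=Y_0z_k$ and $\dot w=\varphi+Y_0w$. Since $Y_0$ is horizontal, $\dot w=\varphi+2i\sum\bar z_k\zeta_k$. The $(0,1)$-fields of $I_\alpha$ are spanned by fields of the form
$$
\bar Z_j^\alpha=\bar Z_j+\alpha\sum_km_{jk}Z_k+O(\alpha^2).
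$$
They annihilate the components of the embedding. Hence $m_{jk}=-\bar Z_j\zeta_k$ and $\bar Z_j\dot w+2i\sum_km_{jk}\bar z_k=0$, that is, $\bar Z_j\varphi+2i\zeta_j=0$. By~\eqref{comm} we obtain
$$
\zeta_k=\frac i2\bar Z_k\varphi=\Delta\psi_k,\qquad\text{where}\quad\psi_k=\frac i2\bar Z_k\psi.
$$
In particular, $m_{jk}$ is symmetric.

Define a field of positive symmetric endomorphisms $A_\alpha$ by $\abs{du}^2_{I_\alpha}=\langle A_\alpha\nabla u,\nabla u\rangle$, and write $A_\alpha=1+\alpha S+O(\alpha^2)$. The Levi matrix of the frame $Z_j^\alpha$ is $2\delta_{jk}+O(\alpha^2)$. Moreover $Z_j^\alpha z_k=\delta_{jk}+O(\alpha^2)$ and $\bar Z_j^\alpha z_k=\alpha m_{jk}+O(\alpha^2)$. Using the symmetry of $m_{jk}$, for every function $u$ we get
\begin{equation}
\label{S}
\langle S\nabla z_k,\nabla u\rangle=\sum_jm_{jk}\overline{\bar Z_ju}=-\sum_j\bar Z_j\zeta_k\,\overline{\bar Z_ju}.
\end{equation}
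Consequently $\abs{S\nabla z_k}^2=2\sum_j\abs{\bar Z_j\zeta_k}^2$, and $\norm{S\nabla z_k}^2=2(\Box\zeta_k,\zeta_k)$.

\smallskip\noindent
{\em Step 2: correctors.} Put $v_k=\Box\psi_k$. Then $\Delta v_k=\Box\zeta_k$, and by~\eqref{S} the field $S\nabla z_k+\nabla v_k$ is divergence-free. Taking real and imaginary parts, for each $\xi$ we get a decomposition, linear in $\xi$,
$$
S\xi=\sigma_\xi-\nabla v_\xi,\qquad\Div\sigma_\xi=0,
$$
in which $v_\xi$ and $\sigma_\xi$ are supported in the support of $\psi$. It is orthogonal in $L^2$, and hence unique. Therefore the quadratic form
$$
q(\xi)=\frac12\norm{S\xi}^2-\norm{\nabla v_\xi}^2=\norm{\sigma_\xi}^2-\frac12\norm{S\xi}^2
$$
is $U(n)$-invariant, and $q(\xi)=\kappa\abs\xi^2$ for some real $\kappa$. The sum of its values on the real and imaginary parts of $\nabla z_k$ is $\kappa\abs{\nabla z_k}^2=\kappa/2$. By Step~1 and~\eqref{comm} this sum equals
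$$
(\Box\Delta\psi_k,\Delta\psi_k)-(\Delta\Box\psi_k,\Box\psi_k)=n\,(D\Box\Delta\psi_k,\psi_k).
$$
Summing over $k$, we arrive at the formula
\begin{equation}
\label{kappa}
\kappa=2\sum_k(D\Box\Delta\psi_k,\psi_k).
\end{equation}

\smallskip\noindent
{\em Step 3: both signs occur.} Let $\tau=\pm1$. Take $\psi=e^{i\tau t}\rho(z)\chi(t/N)$, where $\rho$ is radial, and $\rho$ and $\chi$ are non-zero, smooth and compactly supported. A subscript $\tau$ will indicate the operator on $\C^n$ obtained by replacing $D$ with $\tau$. Thus $\bar Z_{k,\tau}=e^{-\tau\abs z^2}\partial_{\bar z_k}e^{\tau\abs z^2}$, which is injective on compactly supported functions. It follows that $\rho_k=\bar Z_{k,\tau}\rho\neq0$, and that $\Box_\tau$ and $\Delta_\tau$ are strictly positive on non-zero compactly supported functions. Each derivative of $\chi(t/N)$ contributes a factor $1/N$. Hence, as $N\to+\infty$, the ratio $\kappa/N$ tends to a positive multiple of
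$$
\tau\sum_k(\Box_\tau\Delta_\tau\rho_k,\rho_k)_{L^2(\C^n)}.
$$
By~\eqref{comm} the operator $\Box_\tau\Delta_\tau$ equals $\Box_\tau^2+n\Box_\tau$ if $\tau=1$, and $\Delta_\tau^2+n\Delta_\tau$ if $\tau=-1$. So the sum is positive, and for large $N$ the sign of $\kappa$ is $\tau$. Composing $\psi$ with a dilation multiplies~\eqref{kappa} by a positive number. After a dilation and multiplication by a constant, we obtain two functions $\psi$ supported in a compact set $K\subset B$, with $\kappa=\pm\mu(B)$. They define $\varphi_\pm$.

\smallskip\noindent
{\em Step 4: the energy.} All compatible metrics have the same volume form on $H$, so $\log A_\alpha$ is traceless. In a left-invariant frame $\int\log A_\alpha\,d\mu$ is a $U(n)$-invariant traceless symmetric matrix, and hence vanishes. Thus
$$
\int_B\langle A_\alpha^{\pm1}\xi,\xi\rangle\,d\mu=\abs\xi^2\mu(B)+\frac{\alpha^2}2\norm{S\xi}^2+O(\alpha^3)\abs\xi^2.
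$$
We also have $(\xi,\nabla v_\xi)=(\xi,\sigma_\xi)=0$, $(S\xi,\nabla v_\xi)=-\norm{\nabla v_\xi}^2$ and $(S\xi,\sigma_\xi)=\norm{\sigma_\xi}^2$. Expanding, we find
\begin{align*}
\int_B\langle A_\alpha(\xi+\alpha\nabla v_\xi),\xi+\alpha\nabla v_\xi\rangle\,d\mu&=\abs\xi^2\mu(B)+\alpha^2q(\xi)+O(\alpha^3)\abs\xi^2,\\
\int_B\langle A_\alpha^{-1}(\xi+\alpha\sigma_\xi),\xi+\alpha\sigma_\xi\rangle\,d\mu&=\abs\xi^2\mu(B)-\alpha^2q(\xi)+O(\alpha^3)\abs\xi^2.
\end{align*}
For $\alpha=\abs\beta^{1/2}$ we have $\alpha^2q(\xi)=\beta\abs\xi^2\mu(B)$. The proposition follows with $v=\alpha v_\xi$ and $\sigma=\alpha\sigma_\xi$.
\end{proof}

\subsection{Prerequisites~II: creating a weight}
Throughout this subsection $\mathcal J=\mathcal J(O,\varepsilon)$ and $J\in\mathcal J$. In the embedded situation let $F$ be an embedding that induces $J$, as in the definition of $\mathcal J$. Extend it to a tubular neighbourhood $\Theta:M\times(-\tau_0,\tau_0)\to X$ with $\Theta(\cdot,0)=F$ and $\partial_\tau\Theta(\cdot,0)=i\,dF(T)$.

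By Darboux's theorem and a linear symplectic change of variables, each $p\in M$ has a chart $\Phi$, defined near $0\in\Hn$, such that $\Phi(0)=p$, $\Phi^*\theta=\theta_{\mathbf H}$, and $\Phi^*J=I$ at the origin. Put $\Phi_r=\Phi\circ\delta_r$. The structures $\Phi_r^*J$ depend smoothly on $r\geqslant0$, if we define the value at $r=0$ to be $I$. Let $2B=\delta_2(B)$.

\begin{lemma}
\label{implant}
For each $p$ there are $r_0>0$ and compatible structures $I_r^\beta$ on a neighbourhood of the closure of $2B$, depending continuously on $r\in[0,r_0]$ and $\abs\beta\leqslant\beta_0$, with the following properties.
\begin{itemize}
\item[(i)] $I_0^\beta=I^\beta$ and $I_r^0=\Phi_r^*J$, and $I_r^\beta=\Phi_r^*J$ outside $K$.
\item[(ii)] In the embedded situation, for $r>0$ the structure $(\Phi_r)_*I_r^\beta$ is induced by a map $x\mapsto\Theta(\Xi(x),\upsilon(x))$. Here $\Xi$ is a diffeomorphism and $\upsilon$ is a function with $\abs\upsilon\leqslant Cr^2$. Both are supported in $\Phi_r(K)$, depend continuously on $\beta$ in the $C^\infty$-topology, and are trivial for $\beta=0$.
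\end{itemize}
\end{lemma}
\begin{proof}
In the abstract situation write $\Phi_r^*J=P_rIP_r^{-1}$, where $P_r=(-I\circ\Phi_r^*J)^{-1/2}$ is symplectic and $P_0=1$. Then set $I_r^\beta=P_rI^\beta P_r^{-1}$.

In the embedded situation choose holomorphic coordinates $\Psi$ centred at $F(p)$ in which the differential of $\Psi\circ F\circ\Phi$ at the origin is $(z,t)\mapsto(z,t)$. This is possible since the differential is injective and is complex linear on $\C^n$. Give $z$ weight one, and give $t$ and $\tau$ weight two. The last component $u$ of $\Psi\circ F\circ\Phi$ has no terms of weight less than two. Its part of weight two is the limit of the $\Phi_r^*J$-CR functions $r^{-2}u\circ\delta_r$, and so is annihilated by the $\bar Z_j$. Hence it equals $t+i\abs z^2$ plus a holomorphic quadratic polynomial in $z$. We remove this polynomial by changing the last coordinate of $\Psi$. By Taylor's formula the maps
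$$
\Theta_r(y,\tau)=\delta_r^{-1}\Psi\big(\Theta(\Phi_r(y),r^2\tau)\big)
$$
now extend smoothly to $r=0$, with $\Theta_0(z,t,\tau)=(z,w+i\tau)$. For $\varphi=\varphi_\pm$ put
$$
G_{r,\alpha}(z,t)=\Theta_r(z,\,t+\alpha\re\varphi(z,t),\,\alpha\im\varphi(z,t)).
$$
For $r=0$ this is the family~\eqref{model}. The conditions for Gray's correction are open, so it applies for all $\alpha\leqslant\beta_0^{1/2}$ when $r$ is small. Its result at $\alpha=\abs\beta^{1/2}$ is $I_r^\beta$. We may assume that $\beta_0$ was chosen so small that $(z,t)\mapsto(z,t+\alpha\re\varphi)$ is a diffeomorphism. Its composition with Gray's flow, transported by $\Phi_r$, is $\Xi$. The properties (i) and (ii) follow.
\end{proof}

Below $C_0=2C_1$. It is essential that $C_0$ and $\beta_0$ do not depend on $J$.

\begin{prop}
\label{step}
Let $0<\beta\leqslant\beta_0$. Let $\mathcal P$ be a set of pairs $(a,b)$ of smooth functions, compact in the uniform topology, such that $a>0$, $\abs b\leqslant\beta$, and all the $b$'s are supported in one compact subset of $O$. Then there are structures $J[b]\in\mathcal J$, depending continuously on $b$ in the uniform topology, such that
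$$
\norm{R(a,J[b])-R(ae^b,J)}\leqslant C_0\beta^{3/2}\qquad\text{for all}\quad(a,b)\in\mathcal P.
$$
\end{prop}

\begin{proof}
{\em Construction.} Fix a left-invariant orthonormal horizontal frame $(e_j)$ on $\Hn$ and a distance on $TM$. Let $m$ be a large integer. Call a closed ball $\bar B(p,r)$ of the distance of $J$ {\em good} if $r\leqslant\min(r_0(p),1/m)$ and
\begin{itemize}
\item[(1)] $K\subset\delta_{1-1/m}(B)\subset\Phi_r^{-1}(\bar B(p,r))\subset\delta_{1+1/m}(B)$, the ball being contained in $\Phi_r(2B)$;
\item[(2)] $\abs{I_r^{\beta'}-I^{\beta'}}\leqslant1/m$ on $2B$ for all $\abs{\beta'}\leqslant\beta_0$;
\item[(3)] on the ball the vectors $\Phi_*e_j$ stay within distance $1/m$ of their values at $p$.
\end{itemize}
Since $\Phi_r^*g_J=r^2g_{\Phi_r^*J}$ and $\Phi_r^*J\to I$, all sufficiently small balls centred at a given point are good. By Vitali's theorem there are finitely many disjoint good balls whose complement has measure at most $1/m$. Define $J_m[b]$ to be $(\Phi_r)_*I_r^{b(p)}$ on each of these balls $\bar B(p,r)$, and $J$ elsewhere. It is smooth and depends continuously on $b$.

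For large $m$ we have $J_m[b]\in\mathcal J$. Indeed, only the balls with $b(p)\neq0$ are affected, and they lie in a compact subset of $O$. In the embedded situation the modifications in different balls combine into one map $\Theta(\Xi(x),\upsilon(x))$ with $\Xi$ a diffeomorphism of $M$. Its image is a graph over $F(M)$, so it is an embedding. It tends uniformly to $F$ as $m\to+\infty$, and replacing $b$ by $tb$, $0\leqslant t\leqslant1$, gives an isotopy.

Put $\omega=C_1\beta^{3/2}$. By the compactness of $\mathcal P$ and~\eqref{lip}, it suffices to prove the following. If $(a,b)\in\mathcal P$ is a uniform limit of $(a_m,b_m)\in\mathcal P$, and $J_m=J_m[b_m]$, then
\begin{equation}
\label{goal}
\limsup\norm{R(a,J_m)-R(ae^b,J)}\leqslant\omega,
\end{equation}
and the same holds along subsequences. Write $R_m=R(a,J_m)$ and $R=R(ae^b,J)$. By~(2) the metrics $g_{J_m}$ are uniformly equivalent to $g_J$. So $R_m$ and $R$ are dominated by the compact operator $R(c,J)$ for some constant $c>0$, and we can use Lemma~\ref{cpt}.

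\smallskip\noindent
{\em Test functions and test fields.} Let $f$ be smooth. Then $u=Rf$ is smooth. Let $\sigma=ae^b\nabla_Ju$, where $\nabla_J$ is the horizontal gradient of $g_J$. We have $f+\Div\sigma=u$. Put
$$
E=\int ae^b\abs{du}_J^2\,d\mu=\int a^{-1}e^{-b}\abs\sigma_J^2\,d\mu,
$$
so that $(Rf,f)=(f,u)=\norm u^2+E\leqslant\norm f^2$.

Consider one of the balls $\bar B(p,r)$. By~(3), on its preimage under $\Phi_r$ we have
$$
\nabla(r^{-1}u\circ\Phi_r)=\xi+o(1),\qquad r\,\Phi_r^*\sigma=\xi'+o(1),
$$
where $\xi,\xi'$ are left-invariant, $\abs\xi=\abs{du(p)}_J$ and $\abs{\xi'}=\abs{\sigma(p)}_J$. Here and below $o(1)$ refers to $m\to+\infty$, and is uniform over the balls. Apply Proposition~\ref{cell} with parameter $b_m(p)$, and let $v$ be the function given for $\xi$, and $\sigma'$ the field given for $\xi'$. On the ball set
$$
u_m=u+r\,v\circ\Phi_r^{-1},\qquad\sigma_m=\sigma+r^{-1}(\Phi_r)_*\sigma'.
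$$
Outside the balls set $u_m=u$ and $\sigma_m=\sigma$. Then $u_m\to u$ uniformly. Since $\Phi_r^*\mu$ is $r^Q$ times the measure on $\Hn$, we have $\Div\sigma_m=\Div\sigma$. By (1), (2) and~\eqref{up}, the mean value of $a\abs{du_m}_{J_m}^2$ over the ball is at most
$$
(1+\omega)a(p)e^{b(p)}\abs{du(p)}_J^2+o(1).
$$
By~\eqref{low}, the mean value of $a^{-1}\abs{\sigma_m}_{J_m}^2$ is at most $(1+\omega)a(p)^{-1}e^{-b(p)}\abs{\sigma(p)}_J^2+o(1)$. Summing over the balls, we get
\begin{equation}
\label{two}
\int a\abs{du_m}_{J_m}^2d\mu\leqslant(1+\omega)E+o(1),\qquad\int a^{-1}\abs{\sigma_m}_{J_m}^2d\mu\leqslant(1+\omega)E+o(1).
\end{equation}

\smallskip\noindent
{\em Conclusion.} Using $u_m$ in~\eqref{var}, we obtain
$$
(R_mf,f)\geqslant2(f,u)-\norm u^2-(1+\omega)E-o(1)=(Rf,f)-\omega E-o(1).
$$
In the other direction, every $u'\in W$ satisfies
$$
\int a\abs{du'}_{J_m}^2d\mu\geqslant2\int du'(\sigma_m)\,d\mu-\int a^{-1}\abs{\sigma_m}^2_{J_m}d\mu,
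$$
and $\int du'(\sigma_m)\,d\mu=-(\Div\sigma,u')$. Inserting this into~\eqref{var} and maximising over $u'$, we find
$$
(R_mf,f)\leqslant\norm{f+\Div\sigma}^2+(1+\omega)E+o(1)=(Rf,f)+\omega E+o(1).
$$
Since $E\leqslant\norm f^2$, Lemma~\ref{cpt} gives~\eqref{goal}.
\end{proof}

The error in Proposition~\ref{step} is of higher order than the change it produces. Iteration therefore gives any weight.

\begin{corollary}
\label{weight}
Let $c>0$ be a smooth function equal to $1$ outside a compact subset of $O$. Let $\mathcal A$ be a set of smooth positive functions, compact in the uniform topology. For every $\eta>0$ there is $J'\in\mathcal J$ such that
$$
\norm{R(a,J')-R(ac,J_0)}\leqslant\eta\qquad\text{for all}\quad a\in\mathcal A.
$$
\end{corollary}
\begin{proof}
Choose $\gamma>0$ with $\abs{\log c}\leqslant\gamma$. For an integer $N\geqslant\gamma/\beta_0$ put $b=N^{-1}\log c$. Starting from $J_0$, Proposition~\ref{step} gives successively $J_1,\ldots,J_N\in\mathcal J$ such that
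$$
\norm{R(ae^{(N-l-1)b},J_{l+1})-R(ae^{(N-l)b},J_l)}\leqslant C_0(\gamma/N)^{3/2}
$$
for all $a\in\mathcal A$ and $0\leqslant l<N$. Hence $\norm{R(a,J_N)-R(ac,J_0)}\leqslant C_0\gamma^{3/2}N^{-1/2}$, which is less than $\eta$ for large $N$.
\end{proof}

\subsection{Prerequisites~III: weights that imitate a graph}
\label{net}
In this subsection all norms and distances refer to $J_0$. A partition of $M$ into Borel sets $\Omega_1,\ldots,\Omega_N$, $N\geqslant2$, is called {\em simplicial} if, up to lower-dimensional faces, each $\Omega_j$ is a non-empty union of top-dimensional simplices of one smooth triangulation. Let $V\subset L^2$ be the space of step functions $v=\sum v_j1_{\Omega_j}$, and let $\Pi$ be the orthogonal projection onto $V$. We index the pairs $j<l$ by the letter $e$. For non-negative numbers $c=(c_e)$ put
$$
\mathcal Q_c(v)=\sum_{e=(j,l)}c_e(v_j-v_l)^2\quad\text{on }V,\qquad\mathcal Q_c=+\infty\quad\text{off }V.
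$$
The resolvent of this form is $R_c=(1+L_c)^{-1}\Pi$, where $L_c$ is the corresponding operator on $V$. For $s=(s_e)$ we write $c(s)=(c_e\exp s_e)$ and $\abs s=\max\abs{s_e}$.

\begin{prop}
\label{graph}
Let all $c_e$ be positive, and let $\varepsilon,\eta>0$. Then there are an open set $O$ with $\mu(O)<\varepsilon$, a smooth function $a>0$, and smooth functions $b_e:M\to[0,1]$ with disjoint supports, such that $\log a$ and the $b_e$ are compactly supported in $O$ and
$$
\norm{R(a\exp b^s,J_0)-R_{c(s)}}\leqslant\eta\qquad\text{for}\quad\abs s\leqslant1,\quad\text{where}\quad b^s=\sum_es_eb_e.
$$
\end{prop}

\begin{proof}
We use a small parameter $h>0$. The constants $C$ may depend on $J_0$, the partition, $c$ and $\varepsilon$, but not on $h$ or $s$. Let $\Sigma$ be the union of the boundaries of the $\Omega_j$, and let $\Sigma_h=\{x:d(x,\Sigma)\leqslant2h\}$. Since $d$ dominates a Riemannian distance, $\mu(\Sigma_h)\leqslant Ch$. Balls are connected, so for $x\notin\Sigma_h$ the ball $B(x,2h)$ lies in a single $\Omega_j$.

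\smallskip\noindent
{\em Step 1: a net of discs.} Let $\{x_\nu\}$ be a maximal $h$-separated set, and give $\nu$ the label $j$ for which $x_\nu\in\Omega_j$. For small $h$ all labels occur. The balls $B(x_\nu,h)$ cover $M$, and the balls $B(x_\nu,2h)$ have bounded overlap. Put $B_\nu=B(x_\nu,h/4)$ and
$$
\tilde\chi_\nu(x)=\min\Big\{1,\ h^{-1}d\big(x,\textstyle\bigcup_{\nu'\neq\nu}B_{\nu'}\big),\ \big(2-h^{-1}d(x,x_\nu)\big)_+\Big\}.
$$
If $x_\nu$ is a net point nearest to $x$, then $\tilde\chi_\nu(x)\geqslant1/4$. Dividing by $\sum\tilde\chi_\nu$, we get a partition of unity $\chi_\nu$ with $\chi_\nu=1$ on $B_\nu$ and Lipschitz constants at most $C/h$. For $v\in V$ let $\mathsf E_0v=\sum_\nu v_{j(\nu)}\chi_\nu$, where $j(\nu)$ is the label. This function equals $v$ outside $\Sigma_h$, and hence
\begin{equation}
\label{E0}
\norm{\mathsf E_0v-v}^2\leqslant Ch\norm v^2,\qquad\int\abs{d\mathsf E_0v}^2d\mu\leqslant Ch^{-1}\norm v^2.
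\end{equation}
Its differential vanishes outside $\Sigma_h$.

Fix $\vartheta\in(0,1)$ with $\vartheta\mu(M)<\varepsilon/2$. In each $B_\nu$ choose finitely many disjoint smoothly embedded closed $(2n+1)$-discs whose total measure lies between $\vartheta\mu(B_\nu)/2$ and $\vartheta\mu(B_\nu)$. They inherit the label of $\nu$. On the discs with label $j$ we have $\mathsf E_0v=v_j$.

\smallskip\noindent
{\em Step 2: resistors.} Choose distinct points $p_e$ outside the discs. Near $p_e$ take flow-box coordinates $(y_0,y')\in\R\times\R^{2n}$ in which $\partial_{y_0}$ is horizontal. We can arrange that at $p_e=(0,0)$ we have $\abs{\partial_{y_0}}=\abs{dy_0}=1$ and $d\mu=dy_0\,dy'$. For a small $\varrho>0$ consider the cylinder $P_e=\{\abs{y_0}\leqslant2\varrho,\ \abs{y'}\leqslant\varrho\}$. Its interior contains the open {\em middle} $\{\abs{y_0}<\varrho\}$ and the two open {\em ends} $\{y_0<-\varrho\}$ and $\{y_0>\varrho\}$. If $e=(j,l)$, we give these ends the labels $j$ and $l$ respectively. Let $A_\varrho$ be the Lebesgue measure of $\{\abs{y'}<\varrho\}$, and put $k_e=2\varrho c_e/A_\varrho$.

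Let $v_e$ be the continuous function of $y_0$ that equals $v_j$ for $y_0\leqslant-\varrho$, equals $v_l$ for $y_0\geqslant\varrho$, and is affine in between. If $\varrho$ is small enough, then
\begin{equation}
\label{res}
k_e\int_{\text{middle}}\abs{dv_e}^2d\mu\leqslant(1+h)c_e(v_j-v_l)^2\leqslant(1+h)^2k_e\int_{\text{middle}}\abs{du}^2d\mu
\end{equation}
for every $u\in W$ that equals $v_j$ and $v_l$ on the two ends. The second inequality is the Cauchy--Schwarz inequality along the $y_0$-lines.

Take smooth functions $0\leqslant b_e\leqslant1$, equal to $1$ on $P_e$, supported in the coordinate dilate $2P_e$, and with $\abs{db_e}\leqslant C/\varrho$. Put
$$
\mathsf E_1v=\Big(1-\sum b_e\Big)\mathsf E_0v+\sum b_ev_e.
$$
For $\varrho\leqslant h$ the squared $W$-norm of $\mathsf E_1v-\mathsf E_0v$ is at most $C\varrho^{2n-1}\norm v^2$. We fix $\varrho\leqslant h$ so small that this is at most $h\norm v^2$, and that the sets $2P_e$ are disjoint from each other and from the discs.

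\smallskip\noindent
{\em Step 3: wires.} The complement of the discs and cylinders is connected, and $\dim M\geqslant3$. So we can choose finitely many disjoint smooth arcs in this complement, with end-points on the boundaries of the discs and on the faces $\{y_0=\pm2\varrho\}$, such that each arc joins objects with the same label, and all objects with the same label become connected.

An arc has codimension at least two, and hence zero capacity. So there are smooth functions $0\leqslant\pi_j\leqslant1$, equal to $1$ near the arcs with label $j$, supported in arbitrarily small neighbourhoods of these arcs, and with arbitrarily small $W$-norm. We take their supports to be disjoint from each other, from the middles, and from the discs and ends with other labels. Put
$$
\mathsf Ev=\Big(1-\sum\pi_j\Big)\mathsf E_1v+\sum\pi_jv_j.
$$
Since $\mathsf E_1v$ is Lipschitz, we can make the squared $W$-norm of $\mathsf Ev-\mathsf E_1v$ at most $h\norm v^2$. Let $U_j$ be the union of the open discs and ends with label $j$, and of thin connected open neighbourhoods of the corresponding arcs on which $\pi_j=1$. Then $U_j$ is open and connected, and $\mathsf Ev=v_j$ on $U_j$. On the middle of $P_e$ we have $\mathsf Ev=v_e$.

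\smallskip\noindent
{\em Step 4: a singular weight.} Let $a_0=h^{3/2}$ on $\Sigma_h$ and $a_0=1$ elsewhere. Let $\bar a=+\infty$ on the sets $U_j$, $\bar a=a_0+k_e$ on the middle of $P_e$, and $\bar a=a_0$ elsewhere. This function is lower semi-continuous. For small $h$ and thin wires, the closure of $\{\bar a\neq1\}$ and the sets $2P_e$ lie in an open set $O$ with $\mu(O)<\varepsilon$. On $W$ consider the forms
$$
\mathcal F_s(u)=\int\bar a\exp(b^s)\abs{du}^2d\mu,\qquad\abs s\leqslant1,
$$
with the convention $\infty\cdot0=0$, and let $\bar R_s$ be their resolvents. By~\eqref{E0}, the first inequality in~\eqref{res}, and Steps~2 and~3,
\begin{equation}
\label{ext}
\norm{\mathsf Ev-v}^2\leqslant Ch\norm v^2,\qquad\mathcal F_s(\mathsf Ev)\leqslant\mathcal Q_{c(s)}(v)+Ch^{1/2}\norm v^2.
\end{equation}

Conversely, let $\mathcal F_s(u)<+\infty$. Then $u$ equals a constant $u_j$ on each $U_j$. Put $\mathsf Pu=\sum u_j1_{\Omega_j}$. The second inequality in~\eqref{res} gives
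\begin{equation}
\label{proj1}
\mathcal Q_{c(s)}(\mathsf Pu)\leqslant(1+h)\mathcal F_s(u).
\end{equation}
In particular, $\max\abs{u_j-u_l}^2\leqslant C\mathcal F_s(u)$. The function $u$ equals $u_{j(\nu)}$ on a definite proportion of $B(x_\nu,h)$. So the Poincar\'e inequality yields
$$
\int_{B(x_\nu,h)}\abs{u-u_{j(\nu)}}^2d\mu\leqslant Ch^2\int_{B(x_\nu,h)}\abs{du}^2d\mu.
$$
Moreover $\mathsf Pu=u_{j(\nu)}$ on $B(x_\nu,h)\setminus\Sigma_h$. Summing over $\nu$ and using $\bar a\geqslant h^{3/2}$, we obtain
\begin{equation}
\label{proj2}
\norm{u-\mathsf Pu}^2\leqslant Ch^2\int\abs{du}^2d\mu+Ch\max\abs{u_j-u_l}^2\leqslant Ch^{1/2}\mathcal F_s(u).
\end{equation}

Now let $\norm f=1$. In~\eqref{var} use $\mathsf ER_{c(s)}f$ as a competitor for $\mathcal F_s$, and $\mathsf P\bar R_sf$ as a competitor for $\mathcal Q_{c(s)}$. The maximisers $R_{c(s)}f$ and $\bar R_sf$ have norm and energy at most one. Hence \eqref{ext}--\eqref{proj2} give $\norm{\bar R_s-R_{c(s)}}\leqslant Ch^{1/4}$. We fix $h$ so that this is at most $\eta/2$.

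\smallskip\noindent
{\em Step 5: smoothing.} Being lower semi-continuous and bounded away from zero, $\bar a$ is the limit of an increasing sequence of smooth positive functions $a_m$. Using a cut-off, we can make them equal to $1$ outside a compact subset of $O$. By monotone convergence of forms and Lemma~\ref{cpt}, $R(a_m\exp b^s,J_0)\to\bar R_s$ in norm for each $s$. By~\eqref{lip} these operators are equicontinuous in $s$, so the convergence is uniform. We take $a=a_m$ with $m$ large.
\end{proof}

\subsection{Proof of the Main Theorem}
{\em Part (ii).} By Proposition~\ref{graph} with $s=0$ and Corollary~\ref{weight} with $\mathcal A=\{1\}$, every operator $R_c$ with all $c_e>0$ is a norm limit of resolvents $R(1,J)$ with $J\in\mathcal J_\varepsilon$. By continuity the same holds when $c_e\geqslant0$. It remains to approximate $(1+L)^{-1}$ by such operators.

For $t>0$ put $P=e^{-tL}$ and $L_t=(1-P)/t$. The functions $(1+(1-e^{-t\lambda})/t)^{-1}$ converge to $(1+\lambda)^{-1}$ uniformly on $[0,+\infty)$ as $t\to0$. Hence $(1+L_t)^{-1}\to(1+L)^{-1}$ in norm. Fix a small $t$, and take simplicial partitions whose mesh tends to zero. Then $\Pi\to1$ strongly, and since $P$ is compact, $\Pi P\Pi\to P$ in norm. So the resolvent of $L'=(1-\Pi P\Pi)/t$ is arbitrarily close to that of $L_t$. Since $P1=1$, on $V$ we have
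$$
(L'v,v)=\mathcal Q_c(v),\qquad\text{where}\quad c_{(j,l)}=t^{-1}(P1_{\Omega_j},1_{\Omega_l})\geqslant0.
$$
On $V^\perp$ the operator $L'$ equals $1/t$. Thus $\norm{(1+L')^{-1}-R_c}\leqslant t$, and (ii) follows.

\medskip\noindent
{\em Part (i).} Take a simplicial partition into $k$ sets, and put $\mu_j=\mu(\Omega_j)$. Let $\Pi_m$ be the orthogonal projection onto the $m$-dimensional space of step functions that are constant on $\Omega_m\cup\ldots\cup\Omega_k$. With $\ell_1=0$, the operator
$$
\sum_{m=1}^{k-1}(\ell_{m+1}-\ell_m)(1-\Pi_m)
$$
on $V$ has eigenvalues $\ell_1,\ldots,\ell_k$. Since
$$
\norm{v-\Pi_mv}^2=\sum_{m\leqslant j<l}\frac{\mu_j\mu_l}{\mu_m+\ldots+\mu_k}(v_j-v_l)^2
$$
and $\ell_2>0$, this operator equals $L_c$ for some $c$ with all $c_e>0$.

Let $V_0\subset V$ be the subspace orthogonal to the constants, and let $\Pi_0$ be the projection onto it. The linear map $c'\mapsto L_{c'}|_{V_0}$ is injective. Its source and the space $\mathrm{Sym}(V_0)$ of symmetric operators both have dimension $k(k-1)/2$, so it is an isomorphism. Hence the smooth map
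$$
s\longmapsto\mathcal B(s)=(1+L_{c(s)})^{-1}|_{V_0}\in\mathrm{Sym}(V_0)
$$
has an invertible differential $\mathcal B'$ at $s=0$. Choose $\gamma>0$ such that $\mathcal B(s)\geqslant2\gamma$ for $\abs s\leqslant1$.

Let $\beta\leqslant\min(1,\beta_0)$ be small and positive; the constants $C$ below do not depend on it. Proposition~\ref{graph} with $\eta=\beta^{3/2}$ gives $O$, $a$ and $b^s$. Corollary~\ref{weight}, applied to the weight $a$ and to $\mathcal A=\{\exp b^s:\abs s\leqslant\beta\}$, gives $J'\in\mathcal J(O,\varepsilon)$ such that
$$
\norm{R(\exp b^s,J')-R_{c(s)}}\leqslant2\beta^{3/2}\qquad\text{for}\quad\abs s\leqslant\beta.
$$
For these $s$ we have $\abs{b^s}\leqslant\beta$. Applying Proposition~\ref{step} to $J'$ and the pairs $(1,b^s)$, we obtain a continuous family $J_s\in\mathcal J(O,\varepsilon)$ with
\begin{equation}
\label{fam}
\norm{R(1,J_s)-R_{c(s)}}\leqslant(C_0+2)\beta^{3/2}\qquad\text{for}\quad\abs s\leqslant\beta.
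\end{equation}
By~\eqref{lip} the operator $R(1,J_s)$ is norm continuous in $s$.

We restrict both operators in~\eqref{fam} to the orthogonal complement of the constants. There $R_{c(s)}$ is $\mathcal B(s)\oplus0$. Let $P_s$ be the spectral projection of $R(1,J_s)$ for the interval $(\gamma,+\infty)$. By~\eqref{fam} and the Riesz formula, for small $\beta$ it has rank $k-1$, is continuous in $s$, and satisfies $\norm{P_s-\Pi_0}\leqslant C\beta^{3/2}$. The rest of the spectrum lies in $[0,C\beta^{3/2}]$. The map
$$
U_s=P_s\,(\Pi_0P_s|_{V_0})^{-1/2}
$$
is an isometry of $V_0$ onto the range of $P_s$, and differs from the inclusion by at most $C\beta^{3/2}$. Therefore $\tilde{\mathcal B}(s)=U_s^*R(1,J_s)U_s\in\mathrm{Sym}(V_0)$ is continuous in $s$, and $\|\tilde{\mathcal B}(s)-\mathcal B(s)\|\leqslant C\beta^{3/2}$.

On the cube $\abs s\leqslant\beta$ the continuous map
$$
s\longmapsto s-(\mathcal B')^{-1}\big(\tilde{\mathcal B}(s)-\mathcal B(0)\big)
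$$
is bounded by $C(\beta^2+\beta^{3/2})$. For small $\beta$ it takes the cube to itself, and by Brouwer's theorem it has a fixed point $s$. At this point $\tilde{\mathcal B}(s)=\mathcal B(0)$. So the $k-1$ largest eigenvalues of $R(1,J_s)$ on the complement of the constants are $(1+\ell_j)^{-1}$, $j=2,\ldots,k$, and all the others are at most $C\beta^{3/2}$. This means that $\lambda_j(\theta,J_s)=\ell_j$ for $2\leqslant j\leqslant k$, and that $\lambda_{k+1}(\theta,J_s)>\Lambda$ when $\beta$ is small enough. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AE} Aribi,~A., El Soufi,~A. {\em The first positive eigenvalue of the sub-Laplacian on CR spheres.} arXiv:1604.06453.

\bibitem{Bl} Bland,~J. {\em Contact geometry and CR structures on $S^3$.} Acta Math. {\bf 172} (1994), 1--49.

\bibitem{BLY} Bourguignon,~J.-P., Li,~P., Yau,~S.-T. {\em Upper bound for the first eigenvalue of algebraic submanifolds.} Comment. Math. Helv. {\bf 69} (1994), 199--207.

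\bibitem{Bu} Buhovsky,~L. {\em Unboundedness of the first eigenvalue of the Laplacian in the symplectic category.} J. Topol. Anal. {\bf 5} (2013), 13--56; arXiv:1207.3829.

\bibitem{CS} Camar-Eddine,~M., Seppecher,~P. {\em Closure of the set of diffusion functionals with respect to the Mosco-convergence.} Math. Models Methods Appl. Sci. {\bf 12} (2002), 1153--1176.

\bibitem{CD} Colbois,~B., Dodziuk,~J. {\em Riemannian metrics with large $\lambda_1$.} Proc. Amer. Math. Soc. {\bf 122} (1994), 905--906.

\bibitem{CdV} Colin de Verdi\`ere,~Y. {\em Construction de laplaciens dont une partie finie du spectre est donn\'ee.} Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 599--615.

\bibitem{DDMM} Dirr,~N., Dragoni,~F., Mannucci,~P., Marchi,~C. {\em $\Gamma$-convergence and homogenisation for a class of degenerate functionals.} arXiv:1906.11692.

\bibitem{DT} Dragomir,~S., Tomassini,~G. {\em Differential geometry and analysis on CR manifolds.} Birkh\"auser, 2006.

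\bibitem{GN} Garofalo,~N., Nhieu,~D.~M. {\em Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot-Caratheodory spaces.} J. Anal. Math. {\bf 74} (1998), 67--97.

\bibitem{Ge} Geiges,~H. {\em An introduction to contact topology.} Cambridge University Press, 2008.

\bibitem{HS} Hashin,~Z., Shtrikman,~S. {\em A variational approach to the theory of the effective magnetic permeability of multiphase materials.} J. Appl. Phys. {\bf 33} (1962), 3125--3131.

\bibitem{HK} Hassannezhad,~A., Kokarev,~G. {\em Sub-Laplacian eigenvalue bounds on sub-Riemannian manifolds.} Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 16} (2016), 1049--1092; arXiv:1407.0358.

\bibitem{He} Heinonen,~J. {\em Lectures on analysis on metric spaces.} Springer, 2001.

\bibitem{Ho} H\"ormander,~L. {\em Hypoelliptic second order differential equations.} Acta Math. {\bf 119} (1967), 147--171.

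\bibitem{Je} Jerison,~D. {\em The Poincar\'e inequality for vector fields satisfying H\"ormander's condition.} Duke Math. J. {\bf 53} (1986), 503--523.

\bibitem{Ko} Kokarev,~G. {\em Sub-Laplacian eigenvalue bounds on CR manifolds.} arXiv:1202.5465.

\bibitem{Ko20} Kokarev,~G. {\em Bounds for Laplace eigenvalues of K\"ahler metrics.} Adv. Math. {\bf 365} (2020), 107061.

\bibitem{Korv} Korevaar,~N. {\em Upper bounds for eigenvalues of conformal metrics.} J. Diff. Geom. {\bf 37} (1993), 73--93.

\bibitem{Loh} Lohkamp,~J. {\em Discontinuity of geometric expansions.} Comment. Math. Helv. {\bf 71} (1996), 213--228.

\bibitem{Mo} Moser,~J. {\em On the volume elements on a manifold.} Trans. Amer. Math. Soc. {\bf 120} (1965), 286--294.

\bibitem{NSW} Nagel,~A., Stein,~E.~M., Wainger,~S. {\em Balls and metrics defined by vector fields I: basic properties.} Acta Math. {\bf 155} (1985), 103--147.

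\bibitem{Oh} Ohsawa,~T. {\em Global realization of strongly pseudoconvex CR manifolds.} Publ. Res. Inst. Math. Sci. {\bf 20} (1984), 599--605.

\bibitem{Pol} Polterovich,~L. {\em Symplectic aspects of the first eigenvalue.} J. Reine Angew. Math. {\bf 502} (1998), 1--17.

\bibitem{Si} Simon,~B. {\em A canonical decomposition for quadratic forms with applications to monotone convergence theorems.} J. Funct. Anal. {\bf 28} (1978), 377--385.

\bibitem{Ta} Tartar,~L. {\em H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations.} Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 193--230.

\bibitem{Yu} Yuan,~Y. {\em Upper bounds of the Laplace spectrum on compact K\"ahler manifolds.} arXiv:2609.15593.

\end{thebibliography}
}
\end{document}
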